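\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rh}{\widehat{\mathbb{R}}}
\newcommand{\PR}{\mathcal{P}_{\mathbb{R}}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Card}{Card}

\title{Regularization and gap labels for free additive convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all probability measures $\mu$ on $\R$ such that $\mu\boxplus\nu$ has a positive analytic density on $\R$ for every probability measure $\nu$. No infinite divisibility is assumed. When point masses $\nu$ are excluded, the conditions are that $\mu$ be atomless, have infinite variance, and satisfy $\int(x-s)^{-2}\,d\mu(s)=+\infty$ for all $x$. A generic probability measure meets them, although it is singular. These results come from a description of the set where a free convolution fails to have a positive analytic density. On that set, distribution functions add modulo one. It follows that if the supports of $\mu$ and $\nu$ have $m$ and $n$ connected components, then the support of $\mu\boxplus\nu$ has at most $mn$, and this bound is sharp.
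\end{abstract}
\maketitle

\section{Introduction}

Let $\PR$ be the set of Borel probability measures on $\R$. Following Belinschi, Benaych-Georges and Guionnet \cite{BBG}, a measure $\mu\in\PR$ is said to have \emph{property} (H) in the following situation:
\begin{enumerate}
\item[(H)] For each $\nu\in\PR$, the free convolution $\mu\boxplus\nu$ has a strictly positive, real-analytic density on all of $\R$.
\end{enumerate}
Among $\boxplus$-infinitely divisible laws, sufficient conditions for (H) were given in \cite{BBG}, where finite variance was also identified as an obstruction. Huang and Wang \cite{HW} then settled the infinitely divisible case: such a law has property (H) exactly when its density is positive everywhere and its second moment is infinite. They express this criterion through the L\'evy measure, and their proof inverts the map $z+\varphi_\mu(F_\nu(z))$, where $\varphi_\mu$ is the Voiculescu transform. This map is defined on the whole upper half-plane thanks to infinite divisibility.

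The present paper characterizes property (H) in all of $\PR$. Theorem \ref{H} shows that an arbitrary $\mu$ has (H) if and only if it has a positive analytic density and $m_2(\mu)=+\infty$. It also shows that analyticity of $\mu$ is forced only by the trivial choice of a point mass for $\nu$. Indeed, $\mu\boxplus\nu$ has a positive analytic density for every $\nu$ other than a point mass if and only if
\[
\mu\text{ has no atoms},\qquad \int_\R s^2\,d\mu(s)=+\infty,\qquad \int_\R\frac{d\mu(s)}{(x-s)^2}=+\infty\quad(x\in\R).
\]
These conditions hold for some singular measures, and in fact for a dense $G_\delta$ subset of $\PR$. For measures of finite variance, Corollary \ref{finitevar} gives a sharp substitute.

The other two main results of \cite{HW} are also freed from infinite divisibility. Theorem \ref{zeros} treats analyticity at a zero of the density, and Theorem \ref{components} counts the components of the support. Write $n(\mu)$ for the number of connected components of $\supp(\mu)$. After the one-interval result of Bao, Erd\H{o}s and Schnelli \cite{BES}, Moreillon and Schnelli \cite{MS} obtained $n(\mu\boxplus\nu)<2n(\mu)n(\nu)$ for densities with power-law edges (see also Remark \ref{MSremark}). Belinschi, Bercovici and Ho \cite{BBH24} extended this to all compactly supported measures, and to unbounded supports when $n(\mu)=n(\nu)=1$. They raised the problem of finding better bounds. We prove
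\[
n(\mu\boxplus\nu)\le n(\mu)\,n(\nu)
\]
for all $\mu,\nu\in\PR$, and show that equality can occur for all values of $n(\mu)$ and $n(\nu)$.

Our main tool is the realization of subordination functions as Denjoy--Wolff points, due to Belinschi and Bercovici \cite{BB07}. The continuity of these functions up to the boundary, and the analyticity of the density where it is positive and finite, are known from \cite{Bel08,BBH22}; we rederive what we need. The division of boundary points into types $A$, $B$ and $C$ is taken from the infinitely divisible case in \cite{HW}. Type $B$ points outside the support were described in \cite{BBH24}, and type $C$ points occur in \cite{MS}. To count components we take imaginary parts in a subordination identity for logarithmic potentials. Identities of this kind are known (see \cite{CBG}), and their use for labelling gaps is modelled on the argument of Banks, Breuer, Garza-Vargas, Seelig and Simon \cite{BBGSS} for periodic Jacobi matrices on trees.

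Section 2 gathers the background. The results are stated, with examples, in Section 3, and they are proved in Section 4.

\section{Preliminaries}

\subsection{Integral transforms and subordination}
For a finite positive measure $\mu$ on $\R$, put
\[
G_\mu(z)=\int_\R\frac{d\mu(s)}{z-s},\qquad I_\mu(x)=\int_\R\frac{d\mu(s)}{(x-s)^2},\qquad T_\mu(x)=\mu((x,+\infty)),
\]
where $z\in\C^+$ and $x\in\R$. The value $I_\mu(x)=+\infty$ is allowed, and it is taken at every atom. If $I_\mu(x)<+\infty$, then the integral $G_\mu(x)$ converges absolutely. We write $m_k(\mu)$ for the moments and $\var(\mu)$ for the variance.

For $\mu\in\PR$, let $F_\mu=1/G_\mu$ and $h_\mu(z)=F_\mu(z)-z$. We call $\mu$ \emph{nondegenerate} if it is not a point mass. In that case $h_\mu$ maps $\C^+$ into $\C^+$, and $h_\mu(iy)/iy\to0$ as $y\to+\infty$. By \cite[Proposition 2.2]{Maassen}, $m_2(\mu)$ is finite if and only if
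\begin{equation}\label{maassen}
h_\mu=-m-G_\tau
\end{equation}
for some $m\in\R$ and some finite positive measure $\tau$. Then $m=m_1(\mu)$ and $\tau(\R)=\var(\mu)$.

Let $\eta=\mu\boxplus\nu$. The subordination theorem \cite{Voi,Biane,BB07} provides analytic self-maps $\omega_1,\omega_2$ of $\C^+$ such that $\omega_j(iy)/iy\to1$ as $y\to+\infty$ and
\begin{equation}\label{sub}
F_\eta(z)=F_\mu(\omega_1(z))=F_\nu(\omega_2(z))=\omega_1(z)+\omega_2(z)-z .
\end{equation}
In particular, $\omega_2=z+h_\mu(\omega_1)$ and $\omega_1=z+h_\nu(\omega_2)$.

Two results of Bercovici and Voiculescu will be used. First, if $x$ is an atom of $\eta$, then $x=\alpha+\beta$ for some $\alpha,\beta$ with $\eta(\{x\})=\mu(\{\alpha\})+\nu(\{\beta\})-1$; see \cite{BV98}. Second, by \cite[Proposition 4.13]{BV93},
\begin{equation}\label{kolm}
\|T_{\mu\boxplus\nu}-T_{\mu'\boxplus\nu'}\|_\infty\le\|T_\mu-T_{\mu'}\|_\infty+\|T_\nu-T_{\nu'}\|_\infty .
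\end{equation}

\subsection{Analytic continuation}
Let $U(\mu)$ be the open set of points near which $\mu$ is absolutely continuous with a strictly positive analytic density. We call $Z(\mu)=\R\setminus U(\mu)$ the \emph{singular set} of $\mu$. By Greenstein's theorem \cite{Green} (see \cite[Proposition 2.4]{HW}), $\mu$ has an analytic density near $x$ if and only if $G_\mu$ continues analytically from $\C^+$ to $x$. Hence $x\in U(\mu)$ if and only if this continuation exists and $\Im G_\mu(x)<0$.

Put $\Rh=\R\cup\{\infty\}$. We say that $\mu$ is \emph{meromorphic} at $\alpha\in\Rh$ if $G_\mu$ continues meromorphically from $\C^+$ to a neighborhood of $\alpha$ in the Riemann sphere. For real $\alpha$, this means that $\mu-\mu(\{\alpha\})\delta_\alpha$ has an analytic density near $\alpha$.

\subsection{Boundary behavior of self-maps}
For $w\in\C^+$, let $P_\alpha(w)=\Im w/|w-\alpha|^2$ if $\alpha\in\R$, and let $P_\infty(w)=\Im w$. For an analytic map $f:\C^+\to\C^+$ and $\alpha,\beta\in\Rh$, define
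\[
f[\alpha,\beta]=\sup_{w\in\C^+}\frac{P_\alpha(w)}{P_\beta(f(w))}\in(0,+\infty].
\]
Clearly $(k\circ f)[\alpha,\gamma]\le f[\alpha,\beta]\,k[\beta,\gamma]$.

Every analytic self-map $\psi$ of $\C^+$ has a Nevanlinna representation $\Im\psi=\int_{\Rh}P_s\,d\rho(s)$, and $\rho(\{\alpha\})=\inf(\Im\psi/P_\alpha)$. This mass equals $\lim_{y\downarrow0}-iy\psi(\alpha+iy)$ for real $\alpha$, and $\lim_{y\to\infty}\psi(iy)/iy$ for $\alpha=\infty$. Taking $\psi=1/(\beta-f)$ or $\psi=f$, we get, for real $\alpha$ and $\beta$,
\begin{equation}\label{julia}
\begin{aligned}
f[\alpha,\beta]&=\lim_{y\downarrow0}\frac{f(\alpha+iy)-\beta}{iy},&
f[\alpha,\infty]&=\lim_{y\downarrow0}\frac{-1}{iyf(\alpha+iy)},\\
f[\infty,\beta]&=\lim_{y\to\infty}iy(\beta-f(iy)),&
f[\infty,\infty]&=\lim_{y\to\infty}\frac{iy}{f(iy)},
\end{aligned}
\end{equation}
with limits in the Riemann sphere. Thus $f[\alpha,\beta]$ is the Julia--Carath\'eodory derivative, computed in the coordinate $-1/w$ at infinity.

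We use the Denjoy--Wolff theorem in the following form \cite[Chapter 5]{Shapiro}. If an analytic self-map $\phi$ of $\C^+$ is not the identity, then there is exactly one point $\alpha$ such that either $\alpha\in\C^+$ and $\phi(\alpha)=\alpha$, or $\alpha\in\Rh$ and $\phi[\alpha,\alpha]\le1$. In the first case $\phi'(\alpha)\ne1$, by the Schwarz lemma.

The next two lemmas are essentially known; compare Section 2.3 and the proof of Theorem 3.9 in \cite{HW}.

\begin{lem}\label{dict}
Let $\mu\in\PR$ be nondegenerate and let $\alpha,\gamma\in\Rh$. Then $c=h_\mu[\alpha,\gamma]$ is finite in exactly the following cases, where $\alpha$ is real in \emph{(a)--(c)}.
\begin{enumerate}
\item[(a)] $\mu(\{\alpha\})>0$ and $\gamma=-\alpha$. Here $c=1/\mu(\{\alpha\})-1$.
\item[(b)] $I_\mu(\alpha)<+\infty$, $g=G_\mu(\alpha)\ne0$ and $\gamma=1/g-\alpha$. Here $c=I_\mu(\alpha)/g^2-1$.
\item[(c)] $I_\mu(\alpha)<+\infty$, $G_\mu(\alpha)=0$ and $\gamma=\infty$. Here $c=I_\mu(\alpha)$.
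\item[(d)] $\alpha=\infty$, $m_2(\mu)<+\infty$ and $\gamma=-m_1(\mu)$. Here $c=\var(\mu)$.
\end{enumerate}
Moreover,
\begin{equation}\label{poles}
\sum_{\alpha\text{ as in (c)}}\frac1{I_\mu(\alpha)}\le\var(\mu).
\end{equation}
\end{lem}

\begin{proof}
Let $\alpha\in\R$ and $y\downarrow0$. Monotone convergence gives $-\Im G_\mu(\alpha+iy)/y\to I_\mu(\alpha)$. If this limit is finite, dominated convergence gives $G_\mu(\alpha+iy)=G_\mu(\alpha)-iyI_\mu(\alpha)+o(y)$. So, for real $g$ and $b$, the expansion $G_\mu(\alpha+iy)=g-iby+o(y)$ holds if and only if $I_\mu(\alpha)=b$ and $G_\mu(\alpha)=g$.

For real $\gamma$, \eqref{julia} shows that $h_\mu[\alpha,\gamma]=c<+\infty$ is equivalent to
\[
F_\mu(\alpha+iy)=\alpha+\gamma+i(1+c)y+o(y).
\]
If $\alpha+\gamma=0$, this is (a), because $iyG_\mu(\alpha+iy)\to\mu(\{\alpha\})$. If $\alpha+\gamma=1/g\ne0$, it says that $G_\mu(\alpha+iy)=g-ig^2(1+c)y+o(y)$, which is (b). Similarly, $h_\mu[\alpha,\infty]=c<+\infty$ means $G_\mu(\alpha+iy)=-icy+o(y)$, which is (c).

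By \eqref{julia}, $h_\mu[\infty,\infty]=+\infty$. For real $\gamma$, the relation $h_\mu[\infty,\gamma]=c<+\infty$ says that $\gamma-h_\mu$ is the Cauchy transform of a positive measure of mass $c$. By \eqref{maassen}, this is (d). Finally, if $\var(\mu)<+\infty$, then \eqref{maassen} and \eqref{julia} give $\tau(\{\alpha\})=1/h_\mu[\alpha,\infty]$, and \eqref{poles} follows.
\end{proof}

\begin{lem}\label{null}
If $\mu$ is a finite positive measure and $I_\mu$ is finite at every point of an open interval $J$, then $\mu(J)=0$.
\end{lem}

\begin{proof}
Suppose that a compact interval $K\subset J$ of length $\ell>0$ has $\mu(K)>0$. Repeated bisection gives nested compact intervals of length $2^{-n}\ell$ and mass at least $2^{-n}\mu(K)$. At their common point, $I_\mu\ge2^n\mu(K)/\ell^2$ for all $n$, a contradiction.
\end{proof}

\section{Main Results and Examples}

\subsection{The singular set of a free convolution}
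Let $\mu,\nu\in\PR$ be nondegenerate, and let $\eta=\mu\boxplus\nu$. A triple $(x,\alpha,\beta)\in\R\times\Rh\times\Rh$ is \emph{admissible} if it is of one of the following four types. Here $\alpha$ and $\beta$ are real unless stated otherwise, and each inequality includes the finiteness of the quantities in it.
\begin{enumerate}
\item[($A$)] $x=\alpha+\beta$ and $\mu(\{\alpha\})+\nu(\{\beta\})\ge1$.
\item[($B$)] $G_\mu(\alpha)=G_\nu(\beta)=g\ne0$, $x=\alpha+\beta-1/g$, and
\[
\left[\frac{I_\mu(\alpha)}{g^2}-1\right]\left[\frac{I_\nu(\beta)}{g^2}-1\right]\le1 .
\]
\item[($C$)] $\beta=\infty$, $G_\mu(\alpha)=0$, $x=\alpha+m_1(\nu)$, and $I_\mu(\alpha)\var(\nu)\le1$.
\item[($C'$)] $\alpha=\infty$, $G_\nu(\beta)=0$, $x=\beta+m_1(\mu)$, and $I_\nu(\beta)\var(\mu)\le1$.
\end{enumerate}
One configuration must be set aside. If $\supp(\mu)$ consists of two points $a_1,a_2$ and $\nu$ is the translate of $\mu$ by $t$, we call $x=a_1+a_2+t$ \emph{exceptional}. Other pairs $(\mu,\nu)$ have no exceptional point.

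The first result extends \cite[Theorem 3.6]{HW} to arbitrary pairs of nondegenerate measures.

\begin{thm}\label{singular}
A point $x$ belongs to $Z(\eta)$ if and only if it is not exceptional and it occurs in an admissible triple $(x,\alpha,\beta)$. In this case the triple is unique, and $\omega_1(z)\to\alpha$, $\omega_2(z)\to\beta$ as $z\to x$ in $\C^+$.
\end{thm}

On the singular set, the distribution function of $\eta$ can be computed exactly. For type $A$, compare the study of atoms in \cite{BW}.

\begin{thm}\label{labels}
Let $x\in Z(\eta)$, with admissible triple $(x,\alpha,\beta)$. Then
\[
T_\eta(x)=\begin{cases}
T_\mu(\alpha)+T_\nu(\beta)&\text{in type $A$, and in type $B$ with $g>0$};\\
T_\mu(\alpha)+T_\nu(\beta)-1&\text{in type $B$ with $g<0$};\\
T_\mu(\alpha)&\text{in type $C$};\\
T_\nu(\beta)&\text{in type $C'$}.
\end{cases}
\]
In type $A$ we also have $T_\eta(x-)=T_\mu(\alpha-)+T_\nu(\beta-)-1$. In the other types, $x$ is not an atom of $\eta$.
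\end{thm}

\subsection{Property (H)}
We say that $\mu$ \emph{regularizes} $\nu$ if $Z(\mu\boxplus\nu)=\emptyset$, that is, if $\mu\boxplus\nu$ has a positive analytic density on $\R$. The following is our main result.

\begin{thm}\label{H}
Let $\mu\in\PR$ be arbitrary.
\begin{enumerate}
\item The measure $\mu$ regularizes every atomless $\nu\in\PR$ if and only if $m_2(\mu)=+\infty$ and $I_\mu(x)=+\infty$ for all $x\in\R$. In this case, for every nondegenerate $\nu$,
\[
Z(\mu\boxplus\nu)=\{\alpha+\beta:\ \mu(\{\alpha\})+\nu(\{\beta\})\ge1\}.
\]
\item The measure $\mu$ regularizes every nondegenerate $\nu\in\PR$ if and only if it is atomless, $m_2(\mu)=+\infty$, and $I_\mu(x)=+\infty$ for all $x\in\R$.
\item The measure $\mu$ has property \emph{(H)} if and only if it has a positive analytic density on $\R$ and $m_2(\mu)=+\infty$.
\end{enumerate}
\end{thm}

For $\boxplus$-infinitely divisible $\mu$, part (3) is contained in \cite[Corollary 3.14]{HW}, and Proposition 3.5 of that paper converts it into the L\'evy measure criterion \cite[Theorem 3.13]{HW}. Part (2) accounts for the Boolean stable laws of \cite[Example 3.12]{HW}, which regularize all nondegenerate measures without having property (H).

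When the variance is finite, the failure of regularization can be quantified. The next result applies, for instance, to the normal law.

\begin{cor}\label{finitevar}
Let $\mu\in\PR$ be atomless, with $I_\mu\equiv+\infty$ and $\var(\mu)<+\infty$. Then
\[
\Card Z(\mu\boxplus\nu)\le\frac{\var(\nu)}{\var(\mu)}
\]
for every nondegenerate $\nu$. In particular, $\mu$ regularizes every nondegenerate measure of smaller variance. It does not regularize $(\delta_{-r}+\delta_r)/2$ when $r^2=\var(\mu)$.
\end{cor}

\begin{exam}[Property (H) without infinite divisibility]
Let $q_\epsilon(s)=\frac12\epsilon^2(\epsilon^2+s^2)^{-3/2}$. The law with density $[q_\epsilon(s-1)+q_\epsilon(s+1)]/2$ has property (H) by Theorem \ref{H} (3), although its absolute moments of order less than two are finite. As $\epsilon\to0$, these laws tend to $(\delta_{-1}+\delta_1)/2$. The $\boxplus$-infinitely divisible laws form a weakly closed set, and each has at most one atom \cite{BV93}. So the example is not infinitely divisible for small $\epsilon$.
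\end{exam}

\begin{exam}[Singular mollifiers]
Let $\zeta$ be the law of $\sum_{j\ge1}\xi_j2^{-j}$, where the $\xi_j$ are independent and equal $1$ or $0$ with probabilities $1/3$ and $2/3$. This measure is atomless and singular. Each dyadic subinterval of $[0,1]$ of length $2^{-n}$ has mass at least $3^{-n}$, so $I_\zeta\ge(4/3)^n$ on $[0,1]$ for every $n$. Therefore the singular measure
\[
\mu=c\sum_{k\in\mathbb{Z}}\frac{\zeta*\delta_k}{1+k^2},
\]
with $c$ a normalizing constant, regularizes every nondegenerate $\nu$. In the same way, the purely atomic probability measure proportional to
\[
\sum_{n\ge1}\sum_{j\in\mathbb{Z}}\frac{\delta_{j2^{-n}}}{n^22^n(1+j^24^{-n})}
\]
satisfies the conditions of Theorem \ref{H} (1), and so regularizes every atomless $\nu$.
\end{exam}

The first of these two singular examples is typical.

\begin{prop}\label{generic}
The measures that regularize every nondegenerate $\nu$ form a dense $G_\delta$ subset of $\PR$ in the weak topology. The singular measures among them form a residual subset of $\PR$.
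\end{prop}

\subsection{Connected components}
A \emph{gap} of $\mu$ is a component of $\R\setminus\supp(\mu)$, and its \emph{label} is the constant value of $T_\mu$ on it. Let $\Gamma(\mu)\subset\R/\mathbb{Z}$ consist of $0$ and the classes of all labels. Distinct bounded gaps have distinct labels in $(0,1)$, while an unbounded gap has label $0$ or $1$. Hence $n(\mu)=\Card\Gamma(\mu)$ whenever either side is finite.

We also use a larger set $\Lambda(\mu)\subset\R/\mathbb{Z}$. It consists of $0$ and the classes of $T_\mu(\alpha)$ and $T_\mu(\alpha-)$, where $\alpha$ runs over the atoms of $\mu$ and the points with $I_\mu(\alpha)<+\infty$.

\begin{thm}\label{components}
Let $\mu,\nu\in\PR$.
\begin{enumerate}
\item We have $\Gamma(\mu\boxplus\nu)\subset\Gamma(\mu)+\Gamma(\nu)$. Consequently, $n(\mu\boxplus\nu)\le n(\mu)\,n(\nu)$.
\item If $\mu$ has finite support and $n\ge1$, there is a $\nu$ supported on $n$ points such that $n(\mu\boxplus\nu)=n(\mu)\,n$.
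\item If $\mu$ and $\nu$ are nondegenerate, then the number of components of $U(\mu\boxplus\nu)$ plus the number of atoms of $\mu\boxplus\nu$ is at most $\Card(\Lambda(\mu)+\Lambda(\nu))$.
\end{enumerate}
\end{thm}

\noindent\textbf{Remarks.} The inclusion in (1) can say much more than the product bound. If all components of $\supp(\mu)$ and $\supp(\nu)$, finite in number, have masses in $d^{-1}\mathbb{Z}$, then $n(\mu\boxplus\nu)\le d$. Also, if $n(\mu)$ is finite and $\mu$ has a density that is locally bounded below inside its support, then $\Lambda(\mu)=\Gamma(\mu)$. For two such measures, (3) shows that the bound $n(\mu)n(\nu)$ survives when the support of $\mu\boxplus\nu$ is further cut at the interior zeros of the density.

For infinitely divisible laws, the next result lowers the leading term of the estimate in \cite[Theorem 3.10]{HW} by a factor of three.

\begin{cor}\label{levy}
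Let $\mu$ be $\boxplus$-infinitely divisible, with L\'evy measure $\sigma\ne0$ in the sense of \cite{HW}. Then $n(\mu\boxplus\nu)\le(n(\sigma)+1)\,n(\nu)$ for every $\nu\in\PR$.
\end{cor}

\subsection{Analyticity at zeros}
The last result is the counterpart of Proposition 3.18 (2) and Theorem 3.19 in \cite{HW} for general measures. The hypothesis made there on the L\'evy measure becomes a local hypothesis on $\mu$ itself.

\begin{thm}\label{zeros}
Let $\mu,\nu$ be nondegenerate, and let $x\in Z(\mu\boxplus\nu)$ have admissible triple $(x,\alpha,\beta)$.
\begin{enumerate}
\item If equality holds in the inequality defining the type of the triple, then $\mu\boxplus\nu$ is not meromorphic at $x$.
\item If that inequality is strict, then any two of the following statements imply the third: $\mu$ is meromorphic at $\alpha$; $\nu$ is meromorphic at $\beta$; $\mu\boxplus\nu$ is meromorphic at $x$.
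\end{enumerate}
\end{thm}

\section{The Proofs}

\subsection{The singular set of a free convolution}

\begin{proof}[Proof of Theorem \ref{singular}]
Fix $x\in\R$, and consider the self-maps $f=x+h_\mu$, $k=x+h_\nu$ and $\phi=k\circ f$ of $\C^+$. Call $(\alpha,\beta)$ an \emph{interior solution} if $\alpha,\beta\in\C^+$, $f(\alpha)=\beta$ and $k(\beta)=\alpha$. Call it a \emph{boundary solution} if $\alpha,\beta\in\Rh$ and
\[
\kappa:=f[\alpha,\beta]\,k[\beta,\alpha]=h_\mu[\alpha,\beta-x]\,h_\nu[\beta,\alpha-x]\le1 .
\]

\emph{Step 1: $(\alpha,\beta)$ is a boundary solution if and only if $(x,\alpha,\beta)$ is admissible.} Both factors of $\kappa$ are positive, so $\kappa\le1$ requires both to be finite, and we apply Lemma \ref{dict}.

Suppose that $\alpha$ and $\beta$ are real. If $\alpha+\beta=x$, both factors fall under (a). With $p=\mu(\{\alpha\})$ and $q=\nu(\{\beta\})$, we get $\kappa=1-(p+q-1)/pq$, which gives type $A$. If $\alpha+\beta-x=1/g\ne0$, both factors fall under (b), which gives type $B$. If exactly one of $\alpha,\beta$ is infinite, then (c) and (d) give type $C$ or $C'$. They cannot both be infinite. In every type, $\kappa=1$ exactly when the defining inequality is an equality.

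\emph{Step 2: every cluster point of $(\omega_1(z),\omega_2(z))$ as $z\to x$ is a solution.} Let $z_n\to x$ in $\C^+$, and suppose that $w_n=\omega_1(z_n)\to\alpha$ and $u_n=\omega_2(z_n)\to\beta$ in $\C^+\cup\Rh$. With $\epsilon_n=z_n-x$, \eqref{sub} reads
\[
f(w_n)=u_n-\epsilon_n,\qquad k(u_n)=w_n-\epsilon_n .
\]
If one of $\alpha,\beta$ lies in $\C^+$, these equations show that the other does too, and that $(\alpha,\beta)$ is an interior solution.

Assume now that $\alpha,\beta\in\Rh$. By the Schwarz--Pick lemma, the quantity $\Im w\,\Im w'/|w-\overline{w'}|^2$ does not decrease when a self-map of $\C^+$ is applied to both $w$ and $w'$. Apply this to $f$ at $(w,w_n)$ and to $k$ at $(u,u_n)$, where $w,u\in\C^+$ are arbitrary, and multiply the two inequalities. We obtain
\[
\frac{\Im w}{|w-\overline{w_n}|^2}\,\frac{\Im u}{|u-\overline{u_n}|^2}
\le c_n\,\frac{\Im f(w)}{|f(w)-\overline{u_n}+\overline{\epsilon_n}|^2}\,\frac{\Im k(u)}{|k(u)-\overline{w_n}+\overline{\epsilon_n}|^2},
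\]
where
\[
c_n=\left(1-\frac{\Im z_n}{\Im w_n}\right)\left(1-\frac{\Im z_n}{\Im u_n}\right),
\]
and both factors of $c_n$ lie in $(0,1)$. Multiply both sides by $|w_n|^2$ if $\alpha=\infty$, and by $|u_n|^2$ if $\beta=\infty$. Letting $n\to\infty$ gives
\[
P_\alpha(w)P_\beta(u)\le(\liminf c_n)\,P_\beta(f(w))\,P_\alpha(k(u)).
\]
Taking suprema over $w$ and $u$, we conclude that
\begin{equation}\label{kappa}
\kappa\le\liminf_{n\to\infty}c_n\le1 .
\end{equation}

\emph{Step 3: $\phi$ is the identity if and only if $x$ is exceptional, and then $x\in U(\eta)$.} If $\phi$ is the identity, then $f$ is an automorphism of $\C^+$ by the Schwarz--Pick lemma, and $k=f^{-1}$. Since $h_\mu(iy)/iy\to0$, the map $f$ is an automorphism exactly when
\[
h_\mu(w)=-m+\frac{v}{b-w}\qquad(m,b\in\R,\ v>0).
\]
This says that $\mu$ is supported on two points, namely the zeros $a_1,a_2$ of $F_\mu$, and we have $a_1+a_2=m+b$. The relation $k=f^{-1}$ is then equivalent to
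\[
h_\nu(u)=b-x+\frac{v}{x-m-u}=h_\mu(u-t)-t,\qquad t=x-m-b,
\]
that is, to $\nu$ being the translate of $\mu$ by $t$. This proves the equivalence.

In this situation $F_\mu(\omega_2-t)=F_\mu(\omega_1)$. As $F_\mu$ is injective near $\infty$, we have $\omega_2=\omega_1+t$. The equation $\omega_2=z+h_\mu(\omega_1)$ now shows that $\xi=\omega_1(z)-b$ satisfies $\xi^2-(z-x)\xi+v=0$. At $z=x$ the roots $\pm i\sqrt v$ are simple. So $\omega_1$ continues analytically to $x$, with value $b+i\sqrt v\in\C^+$. Since $G_\eta=G_\mu\circ\omega_1$, we get $x\in U(\eta)$.

\emph{Step 4: conclusion.} Let $x$ be non-exceptional, so that neither $k\circ f$ nor $f\circ k$ is the identity. A boundary solution satisfies $\phi[\alpha,\alpha]\le\kappa\le1$, and an interior solution satisfies $\phi(\alpha)=\alpha$. In both cases $\alpha$ is the Denjoy--Wolff point of $k\circ f$, and likewise $\beta$ is that of $f\circ k$. By Step 2 and compactness, there is therefore exactly one solution, and $(\omega_1(z),\omega_2(z))\to(\alpha,\beta)$ as $z\to x$.

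If the solution is interior, then $\phi'(\alpha)\ne1$. By the implicit function theorem, for $z$ near $x$ the equation
\begin{equation}\label{fixed}
w=z+h_\nu(z+h_\mu(w))
\end{equation}
has a unique solution $w$ near $\alpha$, and it is analytic in $z$. For $z\in\C^+$ this solution is $\omega_1(z)$. Thus $G_\eta=G_\mu\circ\omega_1$ continues analytically to $x$ with $\Im G_\eta(x)=\Im G_\mu(\alpha)<0$, and $x\in U(\eta)$.

If it is a boundary solution, then at most one of $\alpha,\beta$ is infinite, and \eqref{sub} gives $F_\eta(z)\to\alpha+\beta-x\in\Rh$. At a point of $U(\eta)$ the limit of $F_\eta$ lies in $\C^+$. Hence $x\in Z(\eta)$.
\end{proof}

We record from the last paragraph that, as $z\to x\in Z(\eta)$,
\begin{equation}\label{Flimit}
F_\eta(z)\to\begin{cases}0&\text{in type $A$},\\ 1/g&\text{in type $B$},\\ \infty&\text{in types $C$ and $C'$}.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{labels}]
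With arguments taken in $(0,\pi)$, put
\[
L_\mu(w)=\int_\R\bigl[\log(w-s)-\log|i-s|\bigr]\,d\mu(s),\qquad
\theta_\mu(w)=\frac1\pi\int_\R\arg(w-s)\,d\mu(s).
\]
Then $L_\mu'=G_\mu$ and $\Im L_\mu=\pi\theta_\mu$ on $\C^+$. Dominated convergence gives two limits, with no restriction on the direction of approach in $\C^+$:
\begin{equation}\label{theta}
\begin{aligned}
\theta_\mu(w)&\to T_\mu(\alpha)&&\text{as }w\to\alpha\in\R,\text{ if }\mu(\{\alpha\})=0;\\
\theta_\mu(w)-\pi^{-1}\arg w&\to0&&\text{as }w\to\infty .
\end{aligned}
\end{equation}
By \eqref{sub}, the derivative of $L_\mu\circ\omega_1+L_\nu\circ\omega_2-\log F_\eta$ is $G_\eta\,(\omega_1'+\omega_2'-F_\eta')=G_\eta$. So this function differs from $L_\eta$ by a constant, and
\begin{equation}\label{phase}
\theta_\eta(z)=\theta_\mu(\omega_1(z))+\theta_\nu(\omega_2(z))-\pi^{-1}\arg F_\eta(z).
\end{equation}
Indeed, the additive constant is zero because each of the four terms tends to $1/2$ along $z=iy\to\infty$.

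In types $B$, $C$ and $C'$, the function $G_\eta$ is bounded near $x$ by \eqref{Flimit}. So $x$ is not an atom, and $\theta_\eta(z)\to T_\eta(x)$ as $z\to x$. In type $B$, neither $\alpha$ nor $\beta$ is an atom, and $\arg F_\eta(z)$ tends to $0$ if $g>0$ and to $\pi$ if $g<0$. The formula follows from \eqref{theta} and \eqref{phase}. In type $C$, $\alpha$ is not an atom, $\omega_2\to\infty$, and $F_\eta/\omega_2\to1$ by \eqref{sub}. Hence $\theta_\nu(\omega_2)-\pi^{-1}\arg F_\eta\to0$, and $T_\eta(x)=T_\mu(\alpha)$. Type $C'$ is symmetric.

Consider type $A$, with $p=\mu(\{\alpha\})$ and $q=\nu(\{\beta\})$. Let $\mu'$ and $\nu'$ be the images of $\mu$ and $\nu$ under $s\mapsto\min(s,\alpha)$ and $s\mapsto\min(s,\beta)$. Then $\mu'\boxplus\nu'$ is the law of a sum of two operators bounded above by $\alpha$ and $\beta$, so it is carried by $(-\infty,x]$. By \eqref{kolm} and the symmetric argument,
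\[
T_\eta(x)\le T_\mu(\alpha)+T_\nu(\beta),\qquad
\eta((-\infty,x))\le\mu((-\infty,\alpha))+\nu((-\infty,\beta)).
\]
We also have $\eta(\{x\})\le p+q-1$. This is clear if $x$ is not an atom. Otherwise it follows from the description of atoms in Section 2.1 and the uniqueness of the admissible triple. In these three inequalities, the left sides add up to $1$ and so do the right sides. All three are therefore equalities, which gives the formulas for $T_\eta(x)$ and $T_\eta(x-)$.
\end{proof}

\subsection{Property (H)}

\begin{proof}[Proof of Theorem \ref{H}]
A point mass satisfies none of the conditions in the theorem, so we assume that $\mu$ is nondegenerate.

(1) Suppose that $m_2(\mu)=+\infty$ and $I_\mu\equiv+\infty$, and let $\nu$ be nondegenerate. The first condition excludes type $C'$ and exceptional points. The second excludes types $B$ and $C$. Theorem \ref{singular} gives the stated formula for $Z(\mu\boxplus\nu)$, and this set is empty when $\nu$ is atomless.

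For the converse, let $\nu_r$ be the uniform distribution on $[-2r,-r]\cup[r,2r]$. The pair $(\mu,\nu_r)$ has no exceptional point. It therefore suffices to find an admissible triple for some $r>0$ whenever one of the two conditions fails.

If $m_2(\mu)<+\infty$, note that $G_{\nu_r}(0)=0$ and $I_{\nu_r}(0)\le r^{-2}$. There is thus a triple of type $C'$ once $r^2\ge\var(\mu)$.

If $I_\mu(\alpha)<+\infty$ for some $\alpha$, put $g=G_\mu(\alpha)$. When $g=0$, there is a triple of type $C$ for small $r$, because $\var(\nu_r)\le4r^2$. When $g\ne0$, we may assume $g>0$ by reflection. The function $G_{\nu_r}$ decreases from $+\infty$ to $0$ on $(2r,+\infty)$, so $G_{\nu_r}(\beta)=g$ for some $\beta>2r$. Since $g\ge1/(\beta+2r)$, we have $\beta-2r\ge1/g-4r$. For $r<1/(4g)$ it follows that
\[
\frac{I_{\nu_r}(\beta)}{g^2}-1\le\frac1{(1-4rg)^2}-1 .
\]
The right side tends to $0$ with $r$, so there is a triple of type $B$ for small $r$.

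(2) If $\mu$ is atomless and satisfies the conditions in (1), the formula in (1) gives $Z(\mu\boxplus\nu)=\emptyset$ for all nondegenerate $\nu$. Conversely, the two divergence conditions are necessary by (1). If $\mu$ had an atom $\alpha$ of mass $p$, then $\nu=(1-p)\delta_0+p\nu_1$ would give $\alpha\in Z(\mu\boxplus\nu)$.

(3) If $\mu$ has (H), the choice $\nu=\delta_0$ gives the positive analytic density, and (1) gives $m_2(\mu)=+\infty$. Conversely, a measure with a positive continuous density is atomless and has $I_\mu\equiv+\infty$. So $\mu$ regularizes all nondegenerate $\nu$ by (2). Convolution with a point mass only translates $\mu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finitevar}]
Only type $C'$ can occur. Each such triple uses a different point $\beta$ with $G_\nu(\beta)=0$ and $1/I_\nu(\beta)\ge\var(\mu)$, so the estimate follows from \eqref{poles} applied to $\nu$. For $\nu=(\delta_{-r}+\delta_r)/2$ we have $G_\nu(0)=0$ and $I_\nu(0)=r^{-2}$, so $m_1(\mu)\in Z(\mu\boxplus\nu)$.
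\end{proof}

\begin{proof}[Proof of Proposition \ref{generic}]
By Theorem \ref{H} (2), the set in question is $\bigcap_{k\ge1}O_k$, where $O_k$ consists of those $\mu$ for which $m_2(\mu)>k$, $I_\mu>k$ on $[-k,k]$, and every atom has mass less than $1/k$.

To see that $O_k$ is open, let $\mu_n\to\mu$ weakly. If $m_2(\mu_n)\le k$ for all $n$, then $m_2(\mu)\le k$. If $I_{\mu_n}(x_n)\le k$ and $x_n\to x$, then $I_\mu(x)\le k$, as one sees by truncating the integrand. If $\mu_n(\{x_n\})\ge1/k$, then $(x_n)$ is bounded by tightness, and $\mu(\{x\})\ge1/k$ at any limit point $x$. So the complement of $O_k$ is closed. The intersection $\bigcap_kO_k$ is dense, since it contains the classical convolution of any measure with any Cauchy law.

Let $W_k$ be the set of $\mu$ giving mass greater than $1-1/k$ to some open set of Lebesgue measure less than $1/k$. This set is open and contains the finitely supported measures, so it is dense. Every member of $\bigcap_kW_k$ is singular, which proves the second assertion.
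\end{proof}

\subsection{Connected components}

\begin{proof}[Proof of Theorem \ref{components}]
Parts (1) and (2) are trivial for point masses, so let both measures be nondegenerate. Put $\eta=\mu\boxplus\nu$.

(1) The function $G_\eta$ is strictly decreasing on each gap of $\eta$. A given gap therefore contains an open interval $J$ on which $G_\eta\ne0$. We have $J\subset Z(\eta)$, and every point of $J$ is of type $B$ by \eqref{Flimit}. By Theorem \ref{singular}, $\omega_1$ and $\omega_2$ extend continuously to $J$ with real values, and hence analytically by reflection. They map $\C^+$ into $\C^+$, so their derivatives are positive on $J$.

Thus $\omega_1(J)$ is an open interval on which $I_\mu$ is finite. By Lemma \ref{null}, it lies in a gap of $\mu$. Likewise $\omega_2(J)$ lies in a gap of $\nu$. For $x\in J$, Theorem \ref{labels} gives
\[
T_\eta(x)\equiv T_\mu(\omega_1(x))+T_\nu(\omega_2(x))\pmod1 ,
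\]
which proves the inclusion.

(2) We first observe that if a triple of type $B$ has $\alpha\notin\supp(\mu)$, $\beta\notin\supp(\nu)$ and strict inequality, then $x\notin\supp(\eta)$. This is \cite[Proposition 4.4]{BBH24}; here is a short argument. For real $s$ near $1/g$, let $\alpha(s)$ and $\beta(s)$ be the local solutions of $F_\mu(\alpha(s))=F_\nu(\beta(s))=s$, and put $x(s)=\alpha(s)+\beta(s)-s$. These are triples of type $B$ with $\kappa=(F_\mu'-1)(F_\nu'-1)<1$. They are not exceptional, since $\phi[\alpha(s),\alpha(s)]\le\kappa<1$. Also
\[
x'(s)=\frac1{F_\mu'}+\frac1{F_\nu'}-1=\frac{1-\kappa}{F_\mu'F_\nu'}>0 .
\]
By \eqref{Flimit}, $G_\eta$ has finite real boundary values throughout a neighborhood of $x$, so $\eta$ has no mass there.

Now let $a_1<\dots<a_m$ be the atoms of $\mu$, put $a_{m+1}=+\infty$, and take
\[
\nu=(1-(n-1)\epsilon)\,\delta_0+\epsilon(\delta_1+\dots+\delta_{n-1}).
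\]
For $0\le j<n$, let $g_j=1/(j+\frac12)$. On each interval $(a_i,a_{i+1})$ the function $G_\mu$ takes every positive value, so $G_\mu(\alpha_{ij})=g_j$ for some $\alpha_{ij}$ in that interval.

As $\epsilon\to0$, $G_\nu(w)\to1/w$ locally uniformly off $\{0,\dots,n-1\}$. For small $\epsilon$ there is therefore $\beta_j\in(j,j+1)$ with $G_\nu(\beta_j)=g_j$, and $\beta_j\to j+\frac12$ and $I_\nu(\beta_j)/g_j^2\to1$. So each pair $(\alpha_{ij},\beta_j)$ gives a triple of type $B$ with strict inequality. By the observation above and Theorem \ref{labels}, $\eta$ has gaps with labels
\[
T_\mu(a_i)+(n-1-j)\epsilon,\qquad 1\le i\le m,\quad 0\le j<n .
\]
For small $\epsilon$ these are $mn$ distinct numbers in $[0,1)$. Hence $n(\eta)\ge mn$, and equality follows from (1).

(3) Suppose that $\Lambda(\mu)+\Lambda(\nu)$ has $N<+\infty$ elements. Its preimage $S$ in $[0,1]$ has $N+1$ points, including $0$ and $1$. By Theorem \ref{labels}, $T_\eta(x)$ and $T_\eta(x-)$ lie in $S$ for all $x\in Z(\eta)$. To each component $(a,b)$ of $U(\eta)$, assign the interval $(T_\eta(b-),T_\eta(a))$. To each atom $x$, assign $(T_\eta(x),T_\eta(x-))$. These open intervals are nonempty and pairwise disjoint, and their endpoints lie in $S$. So there are at most $N$ of them.
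\end{proof}

\begin{proof}[Proof of Corollary \ref{levy}]
It suffices to show that $n(\mu)\le n(\sigma)+1$, which is a small refinement of the remarks following \cite[Corollary 3.11]{HW}. Let
\[
\psi(x)=\int_\R\frac{1+s^2}{(x-s)^2}\,d\sigma(s),\qquad V=\{x\in\R:\psi(x)>1\}.
\]
By \cite[Example 3.4]{HW}, $\supp(\mu)$ is the image of $\overline V$ under a homeomorphism of $\R$, together with at most one atom.

Let $J$ be a bounded component of $\R\setminus\overline V$. Since $I_\sigma\le\psi\le1$ on $J$, Lemma \ref{null} places $J$ in a gap of $\sigma$. As $\psi$ is convex on that gap, the gap contains no other such component. The gap is also bounded: on an unbounded gap $\psi$ decreases towards the infinite end, which would make $J$ unbounded. Thus $\overline V$ has at most $n(\sigma)$ components.
\end{proof}

\begin{remark}\label{MSremark}
In the arXiv version of \cite{MS}, the bound $2n(\mu)n(\nu)$ is deduced from the finer estimate
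\[
n(\mu\boxplus\nu)\le(N'+1)(n(\mu)-1)+(N+1)(n(\nu)-1)+1,
\]
where $N$ and $N'$ count the triples of types $C$ and $C'$. By \eqref{poles}, $N\le\var(\mu)/\var(\nu)$ and $N'\le\var(\nu)/\var(\mu)$, and the two numbers cannot both be positive for absolutely continuous measures. So this estimate would yield the product bound for the class considered there. However, it does not hold in the form just stated.

To see this, let $\nu_0=(\delta_{-1}+\delta_1)/2$. The proof of Theorem \ref{components} (2), with the roles exchanged, gives a measure $\mu_0$ with five atoms and variance less than $1/4$, together with ten strict triples of type $B$ having distinct labels in $[0,1)$. Replace $\mu_0$ by $(1-\lambda)\mu_0+\lambda\delta_L$, where $L$ is large and $\lambda=3/(2L^2)$. Then spread each atom of both measures uniformly over a very short interval, and call the results $\mu$ and $\nu$. The Cauchy transforms and tail functions change arbitrarily little near the points $\alpha,\beta$ involved, so the ten triples persist and $n(\mu\boxplus\nu)\ge10$. On the other hand, $1<\var(\mu)/\var(\nu)<2$, so $N\le1$ and $N'=0$. As $n(\mu)=6$ and $n(\nu)=2$, the displayed estimate would give at most $8$.
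\end{remark}

\subsection{Analyticity at zeros}

\begin{proof}[Proof of Theorem \ref{zeros}]
We keep the notation of the proof of Theorem \ref{singular}.

(1) Suppose that $\eta$ is meromorphic at $x$. We must show that $\kappa<1$. By \eqref{kappa}, it suffices to prove that $\Im\omega_j(x+iy)=O(y)$ as $y\downarrow0$ for one value of $j$.

In types $A$ and $B$, $F_\eta$ is analytic at $x$ with a real value. Hence $\Im\omega_1\le\Im F_\mu(\omega_1)=\Im F_\eta=O(y)$. In type $C$, $G_\eta$ is analytic at $x$ and vanishes there, so
\[
\Im\omega_1\int_\R\frac{d\mu(s)}{|\omega_1-s|^2}=-\Im G_\eta=O(y).
\]
The integral is bounded below, because $\omega_1\to\alpha\in\R$. Type $C'$ is symmetric.

(2) Suppose that $\mu$ and $\nu$ are meromorphic at $\alpha$ and $\beta$. The right side of \eqref{fixed} is then a holomorphic map from a neighborhood of $(x,\alpha)$ into the Riemann sphere. At $z=x$ it fixes $\alpha$, with multiplier $\kappa<1$ by \eqref{julia}. Apply the implicit function theorem in a local coordinate at $\alpha$. Since $\omega_1(z)\to\alpha$, we find that $\omega_1$ continues meromorphically to $x$. So does $G_\eta=G_\mu\circ\omega_1$.

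Suppose next that $\mu$ and $\eta$ are meromorphic at $\alpha$ and $x$. If a self-map of $\C^+$ is meromorphic at a point of $\Rh$ and has its value there in $\Rh$, then it is injective near that point; otherwise it would send some points of $\C^+$ into the lower half-plane. This applies to $F_\mu$ at $\alpha$, where $F_\mu(\alpha)=F_\eta(x)\in\Rh$. Hence $\omega_1=F_\mu^{-1}\circ F_\eta$ is meromorphic at $x$, and so is $\omega_2=z+h_\mu(\omega_1)$.

By the same fact, $\omega_2$ is injective near $x$. Thus $F_\eta\circ\omega_2^{-1}$ is meromorphic in a disk about $\beta$. It agrees with $F_\nu$ on a nonempty open subset of the upper half of that disk, and hence on the whole upper half. So $\nu$ is meromorphic at $\beta$. The remaining implication follows by exchanging $\mu$ and $\nu$.
\end{proof}

\end{document}
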